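\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\br}{\mathbf r}
\newcommand{\eps}{\epsilon}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Hyperbolicity for almost commuting pairs]
{A short proof of hyperbolicity of renormalization for almost commuting pairs}
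\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaidashev and Yampolsky proved that the periodic points of renormalization of
critical circle maps are hyperbolic, with one unstable direction, in the space of
analytic almost commuting pairs. We give a simpler proof of this theorem. It does
not use exponential convergence of renormalizations, which comes out as a
consequence. Neutral eigenvalues are ruled out by the triangle inequality for a
quadratic differential at the critical point.
\end{abstract}

\maketitle

\section{Preliminaries}

\subsection{Introduction}
A critical circle map is an orientation preserving $C^3$ homeomorphism of
$\TT=\RR/\ZZ$ whose derivative vanishes at exactly one point. We place this point
at $0$ and take it to be cubic. The standard examples are Arnold's maps
$$x\mapsto x+\theta-\frac1{2\pi}\sin2\pi x .$$
When the rotation number has a periodic continued fraction, the small-scale
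geometry of such maps, and of typical families through them, is universal. The
explanation proposed in \cite{FKS,ORSS} is that a renormalization operator $\cR$,
acting on commuting pairs of interval maps, has a hyperbolic periodic point with a
single unstable direction.

The periodic points are supplied by the work of de~Faria \cite{dF}, and belong to
the horseshoe constructed by Yampolsky \cite{Ya2}. Hyperbolicity was verified with
a computer for the golden mean by Mestel \cite{Mes}. Yampolsky \cite{Ya3} proved it
for all periods, for a different operator called cylinder renormalization.
Gaidashev and Yampolsky \cite{GY} then proved it for $\cR$ itself, on a Banach
manifold of \emph{almost commuting} pairs, and based on this their study of
dissipative maps of the annulus. Their hyperbolicity theorem is
Theorem~\ref{main} below, and our purpose is to simplify its proof.

The horseshoe theorem is topological. It gives no rate of convergence, and cannot
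tell a contracting direction from a neutral one such as $x\mapsto x-x^3$. The main
task is therefore to exclude eigenvalues on the unit circle. The proof in
\cite{GY} quotes the theorem of Guarino and de~Melo \cite{GdM} on exponential
convergence for $C^3$ maps, which rests in turn on that of de~Faria and de~Melo
\cite{dFdM2} for analytic maps. It combines this with a cone field, a description
of the stable set as a limit of hypersurfaces, and a center manifold. We use none
of these.

Our argument runs as follows. A neutral eigenvalue has a left eigenvector, whose
Cauchy transform is a quadratic differential $q$, holomorphic off the circle. It is
invariant under the circle map up to an integrable error, and its mass $|q|$ is
asymptotically scale invariant at the critical point. Only a bounded amount of mass
can flow out of a suitable thin neighborhood of the circle, so only a finite amount
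can be lost to cancellation among the three inverse branches at the critical value.
In the limit every scale loses the same amount, which must then be zero. This
forces the eigenvector to vanish. Once the periodic point is known to be
hyperbolic, its unstable manifold is a curve, because the periodic point
disconnects it.

Apart from textbook facts we quote two results, both of which also underlie
\cite{GY}. These are the real \emph{a priori} bounds and the horseshoe theorem,
including the uniqueness of towers from which the horseshoe is obtained in
\cite{Ya2}. The horseshoe theorem depends on complex bounds and quasiconformal
methods, and we do not reprove it. It serves to count the unstable directions and
to identify the stable manifold. The exclusion of neutral eigenvalues at a given
periodic point needs only the real bounds.

Loss of mass under push-forward is Thurston's contraction principle \cite{DH}. The
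idea of balancing this loss against a flux, for differentials of infinite mass, is
due to A.~Epstein \cite{Ep}, who applied it to multiple poles along periodic
orbits. The closest earlier approach to hyperbolicity is Smania's infinitesimal
proof for period doubling \cite{Sm}, which works with quasiconformal vector fields
and the absence of invariant line fields. The use of rigidity to bound the unstable
dimension goes back to Lyubich \cite{Lyu}; see \cite{Lim} for a recent hyperbolicity
theorem in that tradition.

\subsection{Spaces of almost commuting pairs}

\begin{defn}
An \emph{almost commuting pair} $\zeta=(\eta,\xi)$ consists of increasing
real-analytic maps $\eta$ on $I=[0,1]$ and $\xi$ on $J=[a,0]$ such that
\begin{itemize}
\item $\xi(0)=1$, $\eta(0)=a<0$, and $\eta(1)\in I$;
\item the only critical point of either map on its interval is $0$, and it is cubic;
\item $\eta\circ\xi(x)-\xi\circ\eta(x)=O(x^4)$ at $0$.
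\end{itemize}
The pair is \emph{commuting} if the last difference vanishes identically. A
sequence of pairs \emph{converges} to a pair $\zeta$ if its maps converge uniformly
on some complex neighborhoods of the intervals of $\zeta$.
\end{defn}

Given real-symmetric topological disks $D\supset I$ and $E$, let $\bB^{D,E}$ be the
set of almost commuting pairs with $J\subset E$ whose maps extend to bounded
holomorphic functions on $D$ and $E$, with the uniform norm. (In \cite{GY} the
number $|a|$ is also confined to a large open interval, which makes no difference
here.) In the affine space given by $\xi(0)=1$ and
$\eta'(0)=\eta''(0)=\xi'(0)=\xi''(0)=0$, this set is locally defined by the two
equations
$$\eta(1)=\xi(a),\qquad \eta'(1)\,\xi'''(0)=\xi'(a)\,\eta'''(0).$$
Adding $x^4(c_0+c_1x)$ to $\eta$ changes the left sides arbitrarily and preserves
the right sides. Hence $\bB^{D,E}$ is an analytic Banach manifold.

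Following Lanford, glue the ends of $[a,1]$ by the germ $\eta^{-1}\circ\xi$, which
sends $a$ to $1$. On the resulting analytic circle, $\eta$ and $\xi$ define a
critical circle map $f_\zeta$ whose critical value is the glued point. This map is
$C^3$, and it is analytic if $\zeta$ commutes. We write its rotation number as
$1/(1+\rho(\zeta))$. The \emph{rotation number} $\rho(\zeta)$ so defined depends
continuously on $\zeta$.

If $\eta^{r+1}(1)<0<\eta^r(1)$, then $r$ is the \emph{height} of $\zeta$, and
$(\eta^r\circ\xi,\eta)$ is its \emph{pre-renormalization}. The linear rescaling
which restores the normalization gives the \emph{renormalization} $\cR\zeta$. When
$\rho(\zeta)$ is irrational, all the $\cR^n\zeta$ are defined, and their heights are
the terms of the continued fraction $\rho(\zeta)=[r_0,r_1,\dots]$. We write
$$\cR^n\zeta=\lambda_n^{-1}\circ(\eta_n,\xi_n)\circ\lambda_n,\qquad\lambda_n=\xi_n(0),$$
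identifying a number with multiplication by that number. By induction, there is a
composition $H_n$ of copies of $\eta$ and $\xi$ such that
\begin{equation}\label{words}
\eta_n\circ\xi_n=H_n\circ\eta\circ\xi,\qquad \xi_n\circ\eta_n=H_n\circ\xi\circ\eta
\end{equation}
for even $n$; for odd $n$ the right sides are interchanged. Almost commutation means
that $\eta\circ\xi=\xi\circ\eta\circ\sigma_\zeta$ for an analytic germ
$\sigma_\zeta(x)=x+O(x^2)$. By \eqref{words} it is preserved by $\cR$, and
\begin{equation}\label{sigma}
\sigma_{\cR^n\zeta}=\lambda_n^{-1}\circ\sigma_\zeta^{\pm1}\circ\lambda_n .
\end{equation}

\subsection{Dynamical partitions and real \emph{a priori} bounds}
Each of $\eta_n$, $\xi_n$ is a composition $g=g_m\circ\dots\circ g_1$ of copies of
$\eta$ and $\xi$, defined on an interval $K$ with an endpoint at $0$. We call the
maps
$$\psi_i=g_i\circ\dots\circ g_1\circ\lambda_n,\qquad 0\le i<m,$$
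defined on $K/\lambda_n$, the \emph{branches of level $n$}. The images of all
branches of $\eta_n$ and $\xi_n$ tile $[a,1]$; this is the $n$-th dynamical
partition. Only the two tiles with $i=0$ contain $0$.

We use the real bounds of Herman and \'Swi\k{a}tek in the following form; see
\cite{He,Sw}, and also \cite{dFdM1}.

\begin{thm}[Real bounds]\label{real}
In a $C^3$-compact family of critical circle maps with a common irrational rotation
number of bounded type, the maps are conjugate to the rigid rotation by uniformly
quasisymmetric homeomorphisms.
\end{thm}

\subsection{Renormalization horseshoe}
For an open interval $T$ put $\CC_T=(\CC\setminus\RR)\cup T$. A map $g:K\to g(K)$ of
a pair is \emph{Epstein} if it extends to a three-fold branched covering from a
topological disk onto $\CC_T$, for some $T\supset g(K)$. Let $\cE_s$ consist of the
commuting pairs of Epstein maps with the following bounds: the lengths of $K$, of
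$g(K)$, and of both components of $T\setminus g(K)$ lie between $s$ and $1/s$, and
$g'\ge s$ at the non-critical end of $K$.

\begin{thm}[Renormalization horseshoe \cite{Ya2}]\label{horseshoe}
To each bounded sequence $\br=(r_i)_{i\in\ZZ}$ of positive integers there
corresponds a commuting pair $\zeta_\br$ with rotation number $[r_0,r_1,\dots]$, so
that $\cR$ acts as the shift, and the following hold.
\begin{itemize}
\item[(a)] If $\br'\to\br$ in the product topology, then $\zeta_{\br'}\to\zeta_\br$.
\item[(b)] If $(\zeta_i)_{i\in\ZZ}$ is an orbit of $\cR$ in some $\cE_s$ with heights
$\br$, then $\zeta_0=\zeta_\br$.
\end{itemize}
\end{thm}

Part (b) is the Tower Rigidity Theorem of \cite{Ya2}; the complex bounds of
\cite{Ya1} make an orbit in $\cE_s$ into a tower. The periodic points of $\cR$ in
the horseshoe attractor $\cA$ are the pairs $\zeta_\br$ with $\br$ periodic. We fix
one of them, $\zeta_*$, with period $k$ and rotation number $\rho_*$.

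\subsection{Complex extensions of the branches}
For circle maps the next lemma is standard. Its method is Sullivan's, as adapted in
\cite{dFdM2}. We include the proof because our pairs need not commute.

\begin{lem}\label{extension}
Let $\zeta_j$ be a convergent sequence of almost commuting pairs with rotation
number $\rho_*$. There exist $\eps_0,s>0$ such that, whenever $n_j\to\infty$:
\begin{itemize}
\item[(a)] for large $j$, the branches of $\zeta_j$ of level $n_j$ are holomorphic on
the $\eps_0$-neighborhoods of their intervals, and the largest diameter of the images
of these neighborhoods tends to $0$;
\item[(b)] a subsequence of $\cR^{n_j}\zeta_j$ converges to a pair in $\cE_s$,
uniformly on the $\eps_0$-neighborhoods of its intervals.
\end{itemize}
\end{lem}

\begin{proof}
We suppress $j$; all constants are independent of it. Let $f=f_\zeta$, and let
$g=g_m\circ\dots\circ g_1$ and $K$ be as above, so that $g=f^m$ on the circle.

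In the coordinate in which $f$ is a rotation, $K$ has length comparable to $1/m$,
and its endpoints are $0$ and $f^{m'}(0)$ with $m'$ comparable to $m$. It contains
none of the points $f^{-i}(0)$, $0<i<m$. Since the type is bounded, these points stay
at distance at least $\kappa/m$ from $K$, for a constant $\kappa>0$. Let $T_0$ be the
open $\kappa/m$-neighborhood of $K$ in this coordinate, and let $T_i=f^i(T_0)$. The
arcs $T_0,\dots,T_m$ have bounded overlap. For $0<i<m$ they miss $0$, so for
$2\le i\le m$ they miss the glued point. Thus $g_i:T_{i-1}\to T_i$ is a
diffeomorphism between subintervals of $(a,1)$ for $3\le i\le m$. Return to the
original coordinate. By Theorem~\ref{real}, $\max|T_i|\to0$, and hence
$\sum|T_i|^2\to0$. By the same theorem, the lengths of $K$, of $g(K)$, and of both
components of $T_m\setminus g(K)$ are comparable to $|\lambda_n|$.

Let $P_\theta(T)$ be the set of points from which an interval $T$ is seen at an angle
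greater than $\theta$. It is a hyperbolic neighborhood of $T$ in $\CC_T$, with radius
depending only on $\theta$. Write $g_i=g_i(0)+\phi^3$, where $\phi$ is an analytic
diffeomorphism near $I$ or $J$. The inverse of $g_i$ on $T_i$ is a cube root followed
by $\chi=\phi^{-1}$. The cube root maps $\CC_{T_i}$ into $\CC_{\phi(T_{i-1})}$, so by
the Schwarz Lemma it does not decrease the angle. An interval $T=(x_0,x_1)$ is seen
from a point $z$ of the upper half-plane at the angle $\arg\frac{z-x_1}{z-x_0}$.
Applying $\chi$ changes this angle by
$$\Im\big(\ell(z,x_1)-\ell(z,x_0)\big),\qquad\text{where }\
\ell(z,x)=\log\frac{\chi(z)-\chi(x)}{z-x}.$$
Since $\ell$ is holomorphic, and real for real arguments, the change is
$O(|T|\,|\Im z|)$, which is $O_\theta(|T|^2)$ on $P_\theta(T)$. Summing these errors,
we find that for each $\theta$ and all large $j$ the inverse branches $T_m\to T_i$,
$i\ge2$, extend to univalent maps $P_\theta(T_m)\to P_{\theta/2}(T_i)$.

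The remaining factor $g_2\circ g_1$ is $\eta\circ\xi$ or $\xi\circ\eta$. Choose real
affine maps $B$ such that $Q=B\circ g_2\circ g_1\circ\lambda_n$ tends to $z^3$ locally
uniformly in $\CC$. Then
$$\lambda_n^{-1}\circ g\circ\lambda_n=h^{-1}\circ Q,\qquad\text{where }\
h=B\circ(g_m\circ\dots\circ g_3)^{-1}\circ\lambda_n .$$
The map $h$ is univalent on $P_\theta(T_m/\lambda_n)$ and sends $g(K)/\lambda_n$ onto
$Q(K/\lambda_n)$. Both intervals are bounded and have length comparable to $1$. By
Koebe's theorems, $h(P_{\pi/2}(T_m/\lambda_n))$ contains a neighborhood of
$Q(K/\lambda_n)$ of definite size. So $\psi_i$ maps a definite neighborhood of
$K/\lambda_n$ into $P_{\pi/4}(T_i)$ for $i\ge2$. This proves (a), the cases $i=0,1$
being obvious.

Also by Koebe's theorems, along a subsequence $T_m/\lambda_n$ tends to an interval
$T$ and $h$ tends to a univalent map $h_\infty$ of $\CC_T$. The rescaled maps $g$ then
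tend to $h_\infty^{-1}(z^3)$, which is Epstein with uniform bounds. Finally, the right
side of \eqref{sigma} tends to the identity, so the limiting pair commutes.
\end{proof}

\begin{prop}\label{convergence}
Let $\zeta_j$ be as in Lemma~\ref{extension}, and let $n_j\to\infty$ be multiples of
$k$. Then $\cR^{n_j}\zeta_j\to\zeta_*$.
\end{prop}

\begin{proof}
Every subsequence has a further subsequence along which $\cR^{n_j+i}\zeta_j$ converges
for each $i\in\ZZ$. The limits lie in one class $\cE_s$. Their intervals are
non-degenerate, so they form an orbit of $\cR$ with the same heights as the orbit of
$\zeta_*$. By Theorem~\ref{horseshoe}(b), the limit for $i=0$ is $\zeta_*$.
\end{proof}

\section{Hyperbolicity of renormalization}

We can now state the theorem of Gaidashev and Yampolsky \cite[Theorem 2.1]{GY}.

\begin{thm}\label{main}
Let $\zeta_*\in\cA$ be periodic under $\cR$, with period $k$ and rotation number
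$\rho_*$. There are disks $D\Subset D'$ and $E\Subset E'$, and a multiple $p$ of $k$,
with the following properties.
\begin{enumerate}
\item The operator $\cR^p$ fixes $\zeta_*\in\bB^{D,E}$, and maps a neighborhood of it
analytically into $\bB^{D',E'}$.
\item The differential $\cL=D\cR^p|_{\zeta_*}$ in $\bB^{D,E}$ is compact. It has one
simple eigenvalue outside $\overline\DD$, and the rest of its spectrum is a compact
subset of the open unit disk $\DD$.
\item Every $\zeta\in\bB^{D,E}$ with $\rho(\zeta)=\rho_*$ lies in the stable manifold
of $\zeta_*$: the pairs $\cR^{pn}\zeta$ belong to $\bB^{D,E}$ for large $n$, and
converge to $\zeta_*$ in this space.
\end{enumerate}
\end{thm}

By (2) and the stable manifold theorem, the convergence in (3) is geometric.

\subsection{The linearized operator}\label{sec:linear}
From now on $\zeta_*=(\eta,\xi)$. Let $D,E$ be the $\eps$-neighborhoods of $I,J$, and
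let $D',E'$ be their $2\eps$-neighborhoods. We take $\eps$ so small that on the
$3\eps$-neighborhoods $\eta$ and $\xi$ are holomorphic and Lemma~\ref{extension}(a)
holds for the constant sequence $\zeta_*$. We also require that the compact set
\begin{equation}\label{Y}
Y=\big(\eta(\overline D)\cup\xi(\overline E)\big)\setminus(D\cup E)
\end{equation}
be disjoint from $\RR$. To see that this holds for small $\eps$, write
$\eta=a+\phi^3$. The set $\phi(\overline D)$ lies within $O(\eps)$ of $[0,\phi(1)]$, so
on $\overline D$ the inequality $\phi^3<0$ implies $|\phi|=O(\eps)$. The real points of
$\eta(\overline D)$ therefore lie between $a-O(\eps^3)$ and $\eta(1)+O(\eps)<1$, hence
in $D\cup E$. The same argument applies to $\xi$.

By Lemma~\ref{extension}(a), we can fix an even multiple $p$ of $k$ such that each
branch of level $p$ maps $\overline{D'}$ or $\overline{E'}$ into the domain, $D$ or
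$E$, of the next factor. This property and the first $p$ heights persist near
$\zeta_*$. Hence (1) holds, and $\cL$ is compact by Montel's theorem. For the same
reason, a high iterate of $\cR^p$ turns convergence to $\zeta_*$ on arbitrarily small
neighborhoods of $I$ and $J$ into convergence in $\bB^{D,E}$. It follows that
convergence to $\zeta_*$ in Theorem~\ref{horseshoe}(a) and in
Proposition~\ref{convergence} takes place in $\bB^{D,E}$.

Put $\lambda=\lambda_p\in(0,1)$. For vector fields $u$ and quadratic differentials $q$
we use the pull-backs $\psi^*u=(u\circ\psi)/\psi'$ and
$\psi^*q=(q\circ\psi)\,(\psi')^2$. Let $\cV$ be the complex space of pairs
$v=(v_1,v_2)$, holomorphic near $I$ and $J$ respectively, such that
$v_i'(0)=v_i''(0)=0$ and the linearized commutator
$$[v]=v_1\circ\xi+(\eta'\circ\xi)\,v_2-v_2\circ\eta-(\xi'\circ\eta)\,v_1$$
is $O(x^4)$ at $0$. The complexified tangent space $\bT$ of $\bB^{D,E}$ at $\zeta_*$
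consists of those $v\in\cV$ which are bounded and holomorphic on $D,E$ and satisfy
$v_2(0)=0$. A vector field $\alpha$, holomorphic near $[a,1]$ and vanishing at $0$,
gives the infinitesimal conjugacy
$$\delta\alpha=(\alpha\circ\eta-\eta'\alpha,\ \alpha\circ\xi-\xi'\alpha)\in\cV,
\qquad[\delta\alpha]=0 .$$

Let $M$ be the derivative at $\zeta_*$ of the map
$\zeta\mapsto\lambda^{-1}\circ(\eta_p,\xi_p)\circ\lambda$, with $\lambda$ held fixed.
Conjugation commutes with composition, and differentiating \eqref{words} describes the
action on commutators. With $G=\eta\circ\xi$, we obtain the classical relations
\begin{equation}\label{M}
M\delta\alpha=\delta(\lambda^*\alpha),\qquad [Mv]/G'=\lambda^*\big([v]/G'\big).
\end{equation}
In particular $M$ preserves $\cV$ and fixes $\delta x$, the vector given by
$\alpha(x)=x$. Letting the scaling factor vary, we get
$$\cL=NM,\qquad\text{where }\ Nv=v-v_2(0)\,\delta x .$$
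Since $N\delta x=0$, we have $NM=NMN$. Finally, for a vector field $u$ near $[a,1]$
put $\hat u=(\eta'u,\xi'u)$. The Chain Rule gives
\begin{equation}\label{chain}
M\hat u=\Big(\eta'\sum\psi^*u,\ \xi'\sum\psi^*u\Big),
\end{equation}
where the sums run over the branches of $\eta_p$ and of $\xi_p$ respectively. The
coefficients $\eta'/\psi'$ and $\xi'/\psi'$ occurring here are holomorphic.

\subsection{The quadratic differential of a neutral eigenvalue}
Until the end of \S\ref{sec:mass} we suppose that $\cL$ has an eigenvalue $\mu$ with
$|\mu|=1$. As $\cL$ is compact, there is a continuous functional $\Lambda$ on $\bT$,
with $\Lambda\cL=\mu\Lambda$, which does not vanish on the generalized eigenspace of
$\mu$. For $v\in\cV$ and large $n$, Lemma~\ref{extension}(a) gives $NM^nv\in\bT$. We
extend $\Lambda$ to $\cV$ by
$$\Lambda(v)=\mu^{-n}\Lambda(NM^nv),$$
which does not depend on $n$. The extension is continuous under uniform convergence on
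any fixed neighborhoods of $I$ and $J$. It satisfies $\Lambda M=\mu\Lambda$ and
$\Lambda(\delta x)=0$. By \eqref{M}, the number $|\Lambda(\delta\alpha)|$ is unchanged
when $\alpha$ is replaced by $(\lambda^n)^*\alpha$, which tends to $\alpha'(0)x$. Hence
\begin{equation}\label{cob}
\Lambda(\delta\alpha)=0\quad\text{whenever }\alpha(0)=0.
\end{equation}

We now pass to the analytic circle map $f=f_{\zeta_*}$, and identify its circle
analytically with $\TT$, keeping the critical point at $0$. This gives a second
coordinate near $[a,1]$, in which
$$\eta=F-1,\qquad\xi=F$$
for a lift $F$ of $f$, and $[a,1]$ becomes $[c-1,c]$ with $c=F(0)$. We call it the
\emph{circle coordinate}, and the original one the \emph{linear coordinate}.
Deformations, vector fields and quadratic differentials are transformed in the usual
way, so that $\delta\alpha$, $\hat u$, and the condition $[v]=0$ mean the same in both.
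For a vector field $u$, holomorphic near $\TT$ in $\CC/\ZZ$ and vanishing at $0$, we
have $\hat u\in\cV$. Set
$$S(u)=\Lambda(\hat u).$$
Let $e(x)=\sin^2\pi x/\sin^2\pi c$, so that $e(0)=0$ and $e(c)=1$.

\begin{lem}\label{nonzero}
The functional $S$ is not zero, and $S(f^*u)=S(u)$ whenever $u(0)=u(c)=0$.
\end{lem}

\begin{proof}
If $u(0)=u(c)=0$, then $f^*u$ is holomorphic and vanishes at $0$, and
$\delta u=\widehat{f^*u}-\hat u$. So the second claim follows from \eqref{cob}.

Choose $v$ with $(\cL-\mu)^lv=0$ for some $l$ and $\Lambda(v)\ne0$. In the linear
coordinate write $[v]/G'=\sum_{j\ge2}b_jx^j$. By \eqref{M},
$(\lambda^{j-1}-\mu)^lb_j=0$, and so $[v]=0$. In the circle coordinate this reads
\begin{equation}\label{commute}
v_2-v_1=\beta\circ F\ \text{ near }0,\qquad\text{where }\
\beta(y)=\frac{v_2(y-1)-v_1(y)}{F'(y)}
\end{equation}
is holomorphic near $c$. Integrating upward along a short vertical segment through $c$,
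put
$$\alpha(x)=\frac1{2i}\int\beta(y)\cot\pi(y-x)\,dy+\mathrm{const},\qquad c-1<x<c,$$
with the constant chosen so that $\alpha(0)=0$. By the jump formula for Cauchy
integrals, $\alpha$ continues to a neighborhood of $[c-1,c]$, and
$\alpha(y)-\alpha(y-1)=\beta(y)$ near $c$. The two components of $v-\delta\alpha$
therefore agree near $0$, and form one function $V$. Applying \eqref{commute} to
$v-\delta\alpha$ shows that $V$ is $1$-periodic. Subtracting $V(0)\,\delta e$ leaves a
periodic function which is $O(x^3)$, hence equal to $F'u$ with $u(0)=0$. By
\eqref{cob}, $S(u)=\Lambda(v)\ne0$.
\end{proof}

In the circle coordinate, define for $z\notin\TT$
$$u_z(x)=\pi\cot\pi(z-x)-\pi\cot\pi z,\qquad q(z)=S(u_z).$$
We regard $q=q(z)\,dz^2$ as a holomorphic quadratic differential off $\TT$, and $|q|$ as
an area form. Applying $S$ to Cauchy's formula gives
\begin{equation}\label{cauchy}
S(u)=\frac1{2\pi i}\oint q(y)\,u(y)\,dy,
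\end{equation}
the integral being over the boundary of a thin annulus around $\TT$.

Fix an annulus $A=\{|\Im z|<t\}/\ZZ$ so thin that $f$ is holomorphic near $\overline A$
with no critical point but $0$, and that each of $0$ and $c$ has just one preimage in
$\overline A$. Put
$$f_*q(z)=\sum\frac{q(y)}{f'(y)^2},\qquad f_*|q|(z)=\sum\frac{|q(y)|}{|f'(y)|^2},$$
both sums being over the points $y\in A$ with $f(y)=z$.

\begin{lem}\label{invariance}
The difference $q-f_*q$ is integrable on $A$. If $x\in\TT$ and neither $x$ nor $f(x)$
is $0$, then $f^*q-q$ extends holomorphically to a neighborhood of $x$.
\end{lem}

\begin{proof}
Let $z\notin\TT\cup f(\partial A)$. The field $w_z=u_z-u_z(c)\,e$ vanishes at $0$ and
$c$, so $S(w_z)=S(f^*w_z)$. Express the right side by \eqref{cauchy}, and move the
contour out to $\partial A$. It crosses a pole at each preimage $y\in A$ of $z$, with
residue $-q(y)/f'(y)^2$. Therefore
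$$q(z)-f_*q(z)=u_z(c)\,S(e)+\frac1{2\pi i}\oint_{\partial A}
\frac{q(y)}{f'(y)}\,w_z(f(y))\,dy .$$
As a function of $z$, the kernel $w_z(f(y))$ has only simple poles, at $f(y)$, $0$ and
$c$. Simple poles are integrable with respect to area, so the first claim follows from
Fubini's theorem.

The formula also holds for every thinner annulus. Given $x$, take one whose closure
contains no other preimage of $f(x)$. Near $f(x)$ the right side is then holomorphic
and $f_*q$ has a single term, which gives the second claim.
\end{proof}

\begin{lem}\label{scaling}
In the linear coordinate, $\mu^n(\lambda^n)^*q$ converges locally uniformly on
$\CC\setminus\RR$ to a holomorphic differential $q_\infty$. The difference $q_\infty-q$
extends holomorphically to a punctured neighborhood of $0$, with at most a simple pole
at $0$.
\end{lem}

\begin{proof}
Transform $u_z(x)$ as a vector field in $x$ and as a quadratic differential in $z$. Then
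$q(z)=S(u_z)$ still holds, and
$$u_z(x)=\frac1{z-x}+\frac{R(z,x)}z,$$
with $R$ holomorphic for $z$ near $0$ and $x$ near $[a,1]$. Apply \eqref{chain} to
$u_z$. Only the branches $\psi_0=\lambda$ have images containing $0$, and
$$\lambda^*\Big(\frac1{z-x}\Big)=\frac{\lambda^{-2}}{z/\lambda-x}.$$
Hence $z\,(M\hat u_z-\lambda^{-2}\hat u_{z/\lambda})$ is holomorphic in $(z,x)$, for $z$
near $0$ and $x$ in fixed neighborhoods of $I$ and $J$. Applying $\Lambda$, we see that
$z\,(\mu q(z)-\lambda^{-2}q(z/\lambda))$ is holomorphic near $0$. In other words,
$\varphi=\mu\lambda^*q-q$ is meromorphic near $0$, with at most a simple pole there.
Since $(\lambda^n)^*\varphi=O(\lambda^n/|z|)$, the telescoping series
$\sum\mu^n(\lambda^n)^*\varphi$ converges geometrically, and both claims follow.
\end{proof}

\subsection{Loss of mass at the critical point}\label{sec:mass}
The mass lost to cancellation under push-forward has density
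$$\Delta=f_*|q|-|f_*q|\ge0 .$$
Although $|q|$ may have infinite mass near $\TT$, the loss is finite.

\begin{lem}\label{finite}
$\displaystyle\int_A\Delta<\infty$.
\end{lem}

\begin{proof}
Let $\Omega_n\subset\CC/\ZZ$ be the union of the images of $D$ under the branches of
$\eta_{pn}$ and of $E$ under the branches of $\xi_{pn}$. By Lemma~\ref{extension}(a),
these are open neighborhoods of $\TT$ which shrink to $\TT$. The map $f$ sends each of
the pieces onto the next one, except for the two last pieces, which it sends onto
$\lambda^n\eta(D)$ and $\lambda^n\xi(E)$ (in the linear coordinate). The two first pieces
are $\lambda^nD$ and $\lambda^nE$. So, with $Y$ as in \eqref{Y},
$$f(\Omega_n)\setminus\Omega_n\subset\lambda^nY .$$
Put $X_n=A\setminus\Omega_n$. A point of $A$ which is mapped into $X_n$ either lies in
$X_n$ or is mapped into $\lambda^nY$. Changing variables, we get
$$\int_{X_n}f_*|q|\le\int_{X_n}|q|+\int_{\lambda^nY}f_*|q| .$$
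For large $n$, each point of $\lambda^nY$ has one preimage in $A$, so $f_*|q|=|f_*q|$
there. The integrals are finite, because $X_n$ and $\lambda^nY$ stay away from $\TT$.
Consequently
$$\int_{X_n}\Delta\le\int_{\lambda^nY}|q|+2\int_A|q-f_*q| .$$
The last term is finite by Lemma~\ref{invariance}. Since $|\mu|=1$ and $Y$ is a compact
subset of $\CC\setminus\RR$, Lemma~\ref{scaling} shows that the first term on the right
tends to $\int_Y|q_\infty|<\infty$. Fatou's lemma completes the proof.
\end{proof}

\begin{prop}\label{neutral}
No eigenvalue of $\cL$ has modulus one.
\end{prop}

\begin{proof}
We derive a contradiction from the preceding lemmas, working in the linear coordinate
near $0$. Let $\omega=\exp(2\pi i/3)$, and let $\tau(z)=\omega z+O(z^2)$ be the germ of
order three with $f\circ\tau=f$. Near $0$,
$$f^*\Delta=|q|+|\tau^*q|+|(\tau^2)^*q|-|q+\tau^*q+(\tau^2)^*q| .$$
By Lemma~\ref{finite}, the integral of this form over $\lambda^n\DD$ tends to $0$.
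Rescale to $\DD$, and note that $\lambda^{-n}\circ\tau\circ\lambda^n\to\omega$.
Lemma~\ref{scaling} and Fatou's lemma give
\begin{equation}\label{equality}
|q_\infty|+|\omega^*q_\infty|+|(\omega^2)^*q_\infty|
=|q_\infty+\omega^*q_\infty+(\omega^2)^*q_\infty|
\end{equation}
at all points $z\in\DD$ with $z^3\notin\RR$.

\emph{Step 1: $q$ is bounded near $c$.} In the sector $0<\arg z<\pi/3$, both $z$ and
$\omega z$ lie in the upper half-plane. Either $q_\infty$ vanishes identically in that
half-plane, or $q_\infty/\omega^*q_\infty$ is meromorphic in the sector. In the second
case \eqref{equality} makes this ratio real in an open set, and hence constant. In both
cases $q_\infty(z)$ stays bounded as $z$ approaches a point $x>0$ from above, because
$\omega x$ is not real. The same argument with $\omega^{-1}$ applies from below. By
Lemma~\ref{scaling}, $q$ is bounded near each small $x>0$. The forward orbit of $c$ is
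dense and avoids $0$, so it reaches such a point. The second claim of
Lemma~\ref{invariance} carries boundedness back along this orbit to $c$.

\emph{Step 2: $q_\infty=0$.} By Step 1 and Lemma~\ref{invariance}, $f_*q$ is integrable
near $c$. By Lemma~\ref{finite}, so is $f_*|q|=|f_*q|+\Delta$. This means that $q$ is
integrable near $0$, and then
$$\int_\DD|q_\infty|\le\liminf_{n\to\infty}\int_{\lambda^n\DD}|q|=0 .$$

\emph{Step 3: $S=0$.} By Lemma~\ref{scaling}, $q$ now extends holomorphically to a
punctured neighborhood of $0$, with at most a simple pole. For each
$x\in\TT\setminus\{0\}$, the forward or the backward orbit of $x$ avoids $0$, and being
dense it enters this neighborhood. By Lemma~\ref{invariance}, $q$ extends
holomorphically across all of $\TT\setminus\{0\}$. Thus $qu$ is holomorphic near $\TT$
whenever $u(0)=0$, and \eqref{cauchy} gives $S=0$. This contradicts
Lemma~\ref{nonzero}.
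\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Part (1) and the compactness of $\cL$ were established in \S\ref{sec:linear}. We also
saw there that the convergence in Proposition~\ref{convergence} takes place in
$\bB^{D,E}$. Applied to a constant sequence, this is part (3).

By compactness and Proposition~\ref{neutral}, the spectrum of $\cL$ consists of a compact
subset of $\DD$ and of finitely many eigenvalues outside $\overline\DD$. Let $d$ be their
total algebraic multiplicity. It remains to show that $d=1$.

We use the unstable manifold theorem for maps which need not be invertible (see
\cite{Ru}). It provides an arbitrarily small neighborhood $U$ of $\zeta_*$ such that the
points having an infinite backward $\cR^p$-orbit in $U$ form an embedded
$d$-dimensional ball $W^u$ centered at $\zeta_*$, and these backward orbits converge to
$\zeta_*$. Take $U$ so small that the first $p$ heights are constant on it.

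Suppose that $\zeta\in W^u$ has rotation number $\rho_*$. Then so do all pairs
$\zeta_{-j}$ of its backward orbit. By Proposition~\ref{convergence},
$\zeta=\cR^{pj}\zeta_{-j}\to\zeta_*$, that is, $\zeta=\zeta_*$. So the continuous function
$\rho-\rho_*$ has no zeros on $W^u\setminus\{\zeta_*\}$.

This function takes both signs. Indeed, write $\zeta_*=\zeta_\br$, and let $\br'$ be
obtained from $\br$ by adding $1$ to a single term $r_n$, with $n$ large. The backward
shifts of $\br'$ by multiples of $p$ agree with $\br$ at all positions below $n$. By
Theorem~\ref{horseshoe}(a) the corresponding pairs lie in $U$, so $\zeta_{\br'}\in W^u$.
Its rotation number is less than $\rho_*$ if $n$ is even, and greater if $n$ is odd.

Hence $W^u\setminus\{\zeta_*\}$ is non-empty and disconnected, which for a ball is
possible only if $d=1$. \qed

\end{document}
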